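\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{condAone}{A1}
\newtheorem*{condAtwo}{A2}
\newtheorem*{condS}{S}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\vare{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of averaging for stochastic Burgers equation]
{A short proof of the averaging principle for one dimensional stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
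We give a short proof of the strong averaging principle of Dong, Sun, Xiao and Zhai
for the stochastic Burgers equation coupled to a fast reaction-diffusion equation.
It uses only Lipschitz coefficients, dissipativity of the fast equation, trace class
noise and square integrable initial values, and it improves their logarithmic rate to
the optimal order $1/2$. As a by-product, we obtain the weak order $1-r$ for every
$0<r<1$ when the slow equation has no noise and the averaged drift has a Lipschitz
derivative. An example shows that the last assumption cannot simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Models of fluids, chemical reactions and climate often couple variables that evolve at
very different speeds. When the fast variables are ergodic, one expects the slow ones
to feel only their average. This is the averaging principle. It goes back to
Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and to
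Khasminskii \cite{K} for diffusions. For stochastic reaction-diffusion systems see
Cerrai and Freidlin \cite{CF}, and for orders of convergence see \cite{B1,B2,dF,RXY}.

Dong, Sun, Xiao and Zhai \cite{DSXZ} studied the following system on $[0,1]$, with
Dirichlet boundary conditions, independent noises and a small parameter $\vare$:
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\vare_t&=\big[\Delta X^\vare_t+\tfrac12\partial_\xi(X^\vare_t)^2
+f(X^\vare_t,Y^\vare_t)\big]dt+dW^{Q_1}_t, & X^\vare_0&=x,\\
dY^\vare_t&=\tfrac1\vare\big[\Delta Y^\vare_t+g(X^\vare_t,Y^\vare_t)\big]dt
+\tfrac1{\sqrt\vare}\,dW^{Q_2}_t, & Y^\vare_0&=y.
\end{aligned}\right.
\end{equation}
Its averaged equation is
\begin{equation}\label{averaged}
d\bar X_t=\big[\Delta\bar X_t+\tfrac12\partial_\xi(\bar X_t)^2+\bar f(\bar X_t)\big]dt
+dW^{Q_1}_t,\qquad \bar X_0=x,
\end{equation}
where $\bar f(a)=\int f(a,z)\mu^a(dz)$ and $\mu^a$ is the invariant measure of the
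frozen equation
\begin{equation}\label{frozen}
dU_t=[\Delta U_t+g(a,U_t)]dt+dW^{Q_2}_t .
\end{equation}
Their main theorem \cite[Theorem 2.1]{DSXZ} assumes Lipschitz coefficients, a
dissipative fast equation, $x\in H^\alpha$ for some $\alpha\in(1,\frac32)$, and extra
spatial regularity of $W^{Q_1}$. It states that for all $p,T>0$, in the norm of
$L^2(0,1)$,
\begin{equation}\label{lograte}
\EE\sup_{0\leq t\leq T}\|X^\vare_t-\bar X_t\|^{2p}
\leq C\Big(\frac1{-\log\vare}\Big)^{\frac1{4p}}.
\end{equation}
The proof combines Khasminskii's time discretization, moment bounds in $H^\alpha$ and
stopping times.

Two later papers are closest to ours. Liu, R\"ockner, Sun and Xie \cite{LRSX} extended
the discretization argument to locally monotone equations. Their theorem allows $L^2$
initial values but gives no rate. Gao and Sun \cite{GS} reached the strong order $1/2$
and the weak order $1$ for \eqref{system} through Galerkin approximation and Poisson
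and Kolmogorov equations. They require, among other things, bounds on derivatives of
$f$ and $g$ up to the third order, boundedness of $f$ in the fast variable, and a
small Lipschitz constant of $f$ in the slow variable.

Our purpose is to give a simple proof of \eqref{lograte}. The proof yields more.
\begin{itemize}
\item For Lipschitz coefficients, a dissipative fast equation, trace class noises and
all $x,y\in L^2(0,1)$, $p,T>0$,
\[
\EE\sup_{0\leq t\leq T}\|X^\vare_t-\bar X_t\|^{2p}\leq C\vare^{p}.
\]
\item If moreover $Q_1=0$ and $\bar f$ has a Lipschitz derivative, then for
$\phi\in C_b^2$ and $r\in(0,1)$,
\[
\sup_{0\leq t\leq T}|\EE\phi(X^\vare_t)-\phi(\bar X_t)|\leq C\vare^{1-r}.
\]
\end{itemize}

The idea is to feed the \emph{averaged} solution into the fast equation. Let $\hat Y$
solve the second equation of \eqref{system} with $\bar X$ in place of $X^\vare$. Then
$f(X^\vare_t,Y^\vare_t)-\bar f(\bar X_t)$ equals
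\[
\underbrace{f(X^\vare_t,Y^\vare_t)-f(\bar X_t,\hat Y_t)}_{\text{feedback}}
+\underbrace{f(\bar X_t,\hat Y_t)-\EE[f(\bar X_t,\hat Y_t)|\bar X]}_{\text{fluctuation}}
+\underbrace{\EE[f(\bar X_t,\hat Y_t)|\bar X]-\bar f(\bar X_t)}_{\text{bias}}.
\]
Unlike $X^\vare$, the path $\bar X$ is independent of the fast noise, so it can be
treated as deterministic on the whole of $[0,T]$. One pathwise contraction inequality
for the fast equation then handles all three terms. It bounds the feedback by the error
$X^\vare-\bar X$ itself, and the bias by increments of $\bar X$ over times of order
$\vare$. It also shows that the fluctuation is a $C\sqrt\vare$-Lipschitz function of
the fast noise, so Gaussian concentration applies. An energy estimate finishes the
proof. No time discretization, Poisson equation, Galerkin approximation or Sobolev norm
above $H^1$ is needed.

Several ingredients have precedents. Decoupling the two components and splitting off a
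conditional mean occur in the finite dimensional work of Pepin \cite{P1}, where the
decoupling is a Girsanov transform. Gaussian concentration for time averages of
dissipative diffusions is found in Djellout, Guillin and Wu \cite{DGW}, and in
connection with averaging in \cite{P2}. Driving an auxiliary equation by the limit
object, with the same noise, is the coupling familiar from propagation of chaos
\cite{Sz}. Exponential moments were used for the Burgers term in \cite{GS}, and
increments integrated in time were used in \cite{LRSX}. Our contribution is to combine
these ideas around the process $\hat Y$. We know of no earlier proof of the order $1/2$
for \eqref{system} with merely Lipschitz coefficients.

Section \ref{sec2} states the results, and Section \ref{sec3} proves the main theorem.
Section \ref{sec4} is a complement on weak convergence and is not needed for
\eqref{lograte}. The Appendix lists the classical inequalities that we use.
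Constants $C,c>0$ may depend on the data and on $T,p,q,r,\phi$, but never on
$\vare\in(0,1)$.

\section{Notations and main results}\label{sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2=L^2(0,1)$. The Dirichlet Laplacian $A$ satisfies $Ae_k=-\lambda_ke_k$, where
$e_k(\xi)=\sqrt2\sin(k\pi\xi)$ and $\lambda_k=k^2\pi^2$. Put
$|v|_s=\|(-A)^{s/2}v\|$, so that $|v|_1=\|\partial_\xi v\|$ on $H^1_0$, and put
$B(v)=\frac12\partial_\xi(v^2)$. Let $\CC=C([0,T];L^2)$. For a path $v$ and a real or
$L^2$-valued random variable $\zeta$, set
\[
\|v\|_t=\Big(\int_0^t\|v_s\|^2ds\Big)^{1/2},\qquad [\zeta]_q=(\EE\|\zeta\|^q)^{1/q}.
\]
The class $C_b^2(L^2)$ consists of the real $C^2$ functions with bounded first and
second derivatives.

The noises $W^{Q_1},W^{Q_2}$ are independent $L^2$-valued Wiener processes with
$\Tr Q_i<\infty$. On $f,g:L^2\times L^2\to L^2$ we keep the first two conditions of
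\cite{DSXZ}.

\begin{condAone}
For some constants $L_f,L_g$ and all $a,\tilde a,z,\tilde z\in L^2$,
\begin{align*}
\|f(a,z)-f(\tilde a,\tilde z)\|&\leq L_f(\|a-\tilde a\|+\|z-\tilde z\|),\\
\|g(a,z)-g(\tilde a,\tilde z)\|&\leq L_g(\|a-\tilde a\|+\|z-\tilde z\|).
\end{align*}
\end{condAone}

\begin{condAtwo}
$\eta:=\lambda_1-L_g>0$.
\end{condAtwo}

Lemma \ref{ergodic} below shows that $\bar f$ is well defined and Lipschitz. We take
the standard well-posedness theory as known \cite[Chapters 4 and 5]{LR}. For
$x,y\in L^2$, equations \eqref{system} and \eqref{averaged} have unique solutions,
whose components have paths in $\CC\cap L^2(0,T;H^1_0)$. They satisfy both the
variational and the mild formulation, and It\^o's formula holds for the squared norm.
Moreover $\bar X$ is a measurable function of $W^{Q_1}$.

\begin{theorem}[Strong convergence]\label{strong}
Assume \textbf{A1} and \textbf{A2}. For all $x,y\in L^2$ and $p,T>0$ there is a
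constant $C$ such that
\[
\EE\sup_{0\leq t\leq T}\|X^\vare_t-\bar X_t\|^{2p}\leq C\vare^p,\qquad \vare\in(0,1).
\]
\end{theorem}

Since $\vare^p(-\log\vare)^{1/(4p)}$ is bounded on $(0,1)$, this contains
\eqref{lograte} for every $p>0$. For weak convergence we add a smoothness condition.

\begin{condS}
There is a constant $C$ such that
$\|\EE\bar f(\zeta)-\bar f(\EE\zeta)\|\leq C\,\EE\|\zeta-\EE\zeta\|^2$
for every square integrable $L^2$-valued random variable $\zeta$.
\end{condS}

By Taylor's formula, \textbf{S} holds if $\bar f$ has a Lipschitz derivative. It also
holds if $f$ and $g$ have Lipschitz derivatives (Lemma \ref{smooth}).

\begin{theorem}[Weak convergence]\label{weak}
Assume \textbf{A1}, \textbf{A2}, \textbf{S} and $Q_1=0$. For all $x,y\in L^2$, $T>0$,
$\phi\in C_b^2(L^2)$ and $r\in(0,1)$ there is a constant $C$ such that
\[
\sup_{0\leq t\leq T}|\EE\phi(X^\vare_t)-\phi(\bar X_t)|\leq C\vare^{1-r},
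\qquad \vare\in(0,1).
\]
\end{theorem}

\begin{remark}\label{remA4}
Theorem \ref{weak} gives the conclusions of \cite[Theorems 2.2 and 2.3]{DSXZ}, with
\textbf{S} in place of condition A4 of that paper. As printed, A4 asks for bounded
derivatives $D^2_{xx}f$, $D_yg$, $D^2_{yy}g$ and for
$|\langle f(x,y),x\rangle|\leq C(1+\|x\|^2)$. The proof of \cite[Lemma 4.7]{DSXZ} also
uses a bound on $D^2\bar f$, which implies \textbf{S}. Example \ref{example} shows that
under A4 alone, read literally, the weak order can be $1/2$. It also shows that the
order in Theorem \ref{strong} is optimal.
\end{remark}

\section{Proof of Theorem \ref{strong}}\label{sec3}

We first prove the contraction inequality and two a priori bounds. Then we estimate
the bias and the fluctuation, and finally we compare the two Burgers equations.
Conditions \textbf{A1} and \textbf{A2} are in force from now on, and we write $X,Y$ for
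$X^\vare,Y^\vare$.

\subsection{The fast equation}

In this subsection $T$ is arbitrary and $C$ depends only on $f,g,Q_2$. Define
\[
(Jv)_t=\frac1\vare\int_0^te^{(t-s)A/\vare}v_s\,ds,\qquad
O_t=\frac1{\sqrt\vare}\int_0^te^{(t-s)A/\vare}dW^{Q_2}_s,\qquad
\rho(t)=\frac1\vare e^{-\eta t/\vare}.
\]
For an initial value $z\in L^2$, an input $a\in\CC$ and a noise path $o\in\CC$, let
$\Gamma(z,a,o)\in\CC$ be the solution $U$ of the deterministic equation
\[
U_t=e^{tA/\vare}z+\big(Jg(a,U)\big)_t+o_t .
\]
By Picard iteration and Gronwall's inequality, $\Gamma$ is well defined and Lipschitz
for each $\vare$. We have $Y=\Gamma(y,X,O)$. For a constant input $a$, the process
$\Gamma(z,a,O)$ has the law of the solution of \eqref{frozen} started at $z$ and run at
speed $1/\vare$.

\begin{lemma}\label{contraction}
Let $U=\Gamma(z,a,o)$ and $\tilde U=\Gamma(\tilde z,\tilde a,o+Jv)$, where
$\|v\|_T<\infty$. Then for $t\leq T$,
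\begin{equation}\label{c1}
\|U_t-\tilde U_t\|\leq e^{-\eta t/\vare}\|z-\tilde z\|
+\int_0^t\rho(t-s)\big(L_g\|a_s-\tilde a_s\|+\|v_s\|\big)ds .
\end{equation}
In particular, if $z=\tilde z$, then
\begin{equation}\label{c2}
\|U-\tilde U\|_t\leq\eta^{-1}\big(L_g\|a-\tilde a\|_t+\|v\|_t\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|e^{tA}\|\leq e^{-\lambda_1t}$, the function
$\varphi(t)=e^{\lambda_1t/\vare}\|U_t-\tilde U_t\|$ satisfies
\[
\varphi(t)\leq\|z-\tilde z\|+\frac1\vare\int_0^t\Big[L_g\varphi(s)
+e^{\lambda_1s/\vare}\big(L_g\|a_s-\tilde a_s\|+\|v_s\|\big)\Big]ds .
\]
Gronwall's inequality gives \eqref{c1}. Young's convolution inequality and
$\int_0^\infty\rho=1/\eta$ give \eqref{c2}.
\end{proof}

\begin{lemma}\label{ergodic}
Equation \eqref{frozen} has a unique invariant probability measure, and $\bar f$ is
Lipschitz. For deterministic $z\in L^2$ and $a\in\CC$, the process $U=\Gamma(z,a,O)$
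satisfies
\begin{equation}\label{mean}
\|\EE f(a_t,U_t)-\bar f(a_t)\|\leq Ce^{-\eta t/\vare}(1+\|z\|+\|a_t\|)
+C\int_0^t\rho(h)\|a_t-a_{t-h}\|dh .
\end{equation}
\end{lemma}

\begin{proof}
First take constant inputs $a\in L^2$. By \eqref{c1}, the semigroup of \eqref{frozen}
is a strict contraction for the Wasserstein distance $W_1$, which is complete on laws
with finite first moment. Its fixed point $\mu^a$ attracts every Dirac mass, so it is
the only invariant probability measure. Letting $t\to\infty$ in \eqref{c1} gives
$W_1(\mu^a,\mu^{\tilde a})\leq L_g\eta^{-1}\|a-\tilde a\|$. Hence $\bar f$ is Lipschitz
and $\int\|z\|\mu^a(dz)\leq C(1+\|a\|)$.

Now fix a path $a$ and a time $t$. Let $\zeta$ have law $\mu^{a_t}$ and be independent
of $O$, and let $\tilde U=\Gamma(\zeta,a_t,O)$, with the constant input $a_t$. By
invariance, $\EE f(a_t,\tilde U_t)=\bar f(a_t)$. So the left side of \eqref{mean} is at
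most $L_f\EE\|U_t-\tilde U_t\|$, and \eqref{c1} applies.
\end{proof}

\subsection{A priori estimates}

All the bounds that we need on the solutions come from the energy
\[
K=1+\sup_{t\leq T}\big(\|X_t\|^2+\|\bar X_t\|^2\big)
+\int_0^T\big(|X_t|_1^2+|\bar X_t|_1^2+\|Y_t\|^2\big)dt .
\]

\begin{lemma}\label{energy}
There are $c,C>0$ such that $\EE e^{cK}\leq C$.
\end{lemma}

\begin{proof}
Put $V=1+\|X\|^2+\|\bar X\|^2+\vare\|Y\|^2$ and $D=|X|_1^2+|\bar X|_1^2+\eta\|Y\|^2$.
We have $\langle B(v),v\rangle=0$, the maps $f,\bar f$ grow at most linearly, and
\[
-|Y|_1^2+\langle g(X,Y),Y\rangle\leq-\eta\|Y\|^2+C(1+\|X\|)\|Y\|.
\]
It\^o's formula and Young's inequality therefore give, for a constant $C_0\geq0$,
\[
dV+D\,dt\leq C_0V\,dt+dM,\qquad
dM=2\langle X+\bar X,dW^{Q_1}\rangle+2\sqrt\vare\,\langle Y,dW^{Q_2}\rangle,
\]
and $d\langle M\rangle\leq CD\,dt$. With $N_t=\int_0^te^{-C_0s}dM_s$ it follows that
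\[
R_t:=e^{-C_0t}V_t+\int_0^te^{-C_0s}D_s\,ds\leq V_0+N_t
\qquad\text{and}\qquad \kappa\langle N\rangle_t\leq R_t,
\]
where $\kappa>0$ does not depend on $\vare$. Thus
$\frac12R_t\leq V_0+N_t-\frac\kappa2\langle N\rangle_t$. The maximal inequality for the
positive supermartingale $\exp(\kappa N-\frac{\kappa^2}2\langle N\rangle)$ yields
\[
\PP\Big(\sup_{t\leq T}R_t>2V_0+2\ell\Big)\leq e^{-\kappa\ell},\qquad \ell>0 .
\]
Since $V_0\leq C$ and $K\leq C\sup_{t\leq T}R_t$, the lemma follows.
\end{proof}

\begin{lemma}\label{increments}
For $0<h<T$ let $\omega(h)=\|\bar X_{\cdot+h}-\bar X\|_{T-h}$. Then
$[\omega(h)]_q\leq C\sqrt h$ for every $q\geq2$.
\end{lemma}

\begin{proof}
Let $G=B(\bar X)+\bar f(\bar X)$. By \eqref{sobolev},
$\int_0^T|G_t|_{-1}^2dt\leq CK^2$. The mild formulation on $[t,t+h]$ and \eqref{heat}
give
\[
\|\bar X_{t+h}-\bar X_t\|\leq\sqrt h\,|\bar X_t|_1
+\int_0^hs^{-1/2}|G_{t+h-s}|_{-1}ds
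+\Big\|\int_t^{t+h}e^{(t+h-s)A}dW^{Q_1}_s\Big\| .
\]
By Minkowski's inequality, the first two terms have norm at most $CK\sqrt h$ in
$L^2(0,T-h)$. The stochastic integral is a centered Gaussian vector with second moment
at most $h\Tr Q_1$, so its norm $[\,\cdot\,]_q$ is at most $C\sqrt h$ for each $t$.
We conclude by Lemma \ref{energy} and Minkowski's inequality in $L^{q/2}(\Omega)$.
\end{proof}

\subsection{Estimates of the auxiliary process}

For a deterministic path $a\in\CC$ put $Y^a=\Gamma(y,a,O)$ and
\[
b^a_t=\EE f(a_t,Y^a_t)-\bar f(a_t),\qquad
F^a_t=f(a_t,Y^a_t)-\EE f(a_t,Y^a_t),\qquad
Z^a_t=\int_0^te^{(t-s)A}F^a_s\,ds .
\]
These paths are continuous functions of $(a,O)$. Let $\hat Y,b,F,Z$ be the result of
substituting $a=\bar X$ in $Y^a,b^a,F^a,Z^a$. Then
\begin{equation}\label{split}
f(\bar X_t,\hat Y_t)-\bar f(\bar X_t)=b_t+F_t .
\end{equation}

\begin{lemma}\label{residual}
Let $\Theta=\|b\|_T+\sup_{t\leq T}\|Z_t\|$. Then $[\Theta]_q\leq C\sqrt\vare$ for every
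$q>0$.
\end{lemma}

\begin{proof}
We may assume $q>4$.

\emph{The bias.} By \eqref{mean} and Minkowski's inequality,
\[
\|b\|_T\leq C\sqrt{\vare K}+C\int_0^T\rho(h)\omega(h)dh .
\]
Since $\int_0^\infty\rho(h)\sqrt h\,dh=C\sqrt\vare$, Lemmas \ref{energy} and
\ref{increments} give $[\|b\|_T]_q\leq C\sqrt\vare$.

\emph{The fluctuation.} Since $\bar X$ is independent of $O$, it suffices to bound
$[\sup_t\|Z^a_t\|]_q$ uniformly over deterministic $a\in\CC$. For a deterministic
$\psi\in L^2(0,T;L^2)$, consider the continuous function
\[
\Phi(o)=\int_0^T\big\langle f(a_t,\Gamma(y,a,o)_t),\psi_t\big\rangle dt,\qquad o\in\CC .
\]
The Cameron--Martin space of $O$ consists of the paths $\sqrt\vare\,JQ_2^{1/2}v$ with
$v\in L^2(0,T;L^2)$, the norm being the least possible $\|v\|_T$. By \eqref{c2},
\[
|\Phi(o+\sqrt\vare\,JQ_2^{1/2}v)-\Phi(o)|
\leq L_f\eta^{-1}\|Q_2^{1/2}\|\,\sqrt\vare\,\|\psi\|_T\|v\|_T .
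\]
Gaussian concentration (Lemma \ref{gauss}) gives, with $C$ independent of $a$ and $\psi$,
\begin{equation}\label{white}
\Big[\int_0^T\langle F^a_t,\psi_t\rangle dt\Big]_q=[\Phi(O)-\EE\Phi(O)]_q
\leq C\sqrt\vare\,\|\psi\|_T .
\end{equation}
So $F^a$ obeys the same bound as $\sqrt\vare$ times a space-time white noise, and we
can argue as for the stochastic heat equation. For $s<t$, the coordinate
$\langle Z^a_t-Z^a_s,e_k\rangle$ is the integral in \eqref{white} with
\[
\psi_\tau=\big(e^{-\lambda_k(t-\tau)}1_{\{\tau<t\}}
-e^{-\lambda_k(s-\tau)}1_{\{\tau<s\}}\big)e_k,\qquad
\|\psi\|_T^2\leq\frac{1-e^{-\lambda_k(t-s)}}{\lambda_k}.
\]
By the triangle inequality in $L^{q/2}(\Omega)$,
\[
[Z^a_t-Z^a_s]_q^2\leq\sum_{k\geq1}[\langle Z^a_t-Z^a_s,e_k\rangle]_q^2
\leq C\vare\sum_{k\geq1}\min(t-s,k^{-2})\leq C\vare\,(t-s)^{1/2}.
\]
As $q>4$, Kolmogorov's criterion (Lemma \ref{kolmogorov}) gives
$[\sup_{t\leq T}\|Z^a_t\|]_q\leq C\sqrt\vare$.
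\end{proof}

\subsection{Proof of Theorem \ref{strong}}

Put $S=X+\bar X$ and $w=X-\bar X-Z$. The slow noise cancels, and by \eqref{split},
\[
\frac{dw}{dt}=Aw+\tfrac12\partial_\xi\big(S(w+Z)\big)+G,\qquad w_0=0,\qquad
G:=f(X,Y)-f(\bar X,\hat Y)+b .
\]
The rest of the argument is pathwise. Applying \eqref{c2} to $Y=\Gamma(y,X,O)$ and
$\hat Y=\Gamma(y,\bar X,O)$, we get
\begin{equation}\label{feedback}
\|G\|_t\leq C\|X-\bar X\|_t+\|b\|_T\leq C\|w\|_t+C\Theta .
\end{equation}
Since $Z$ solves the heat equation with a source in $\CC$, we have
$w\in L^2(0,T;H^1_0)$ and $dw/dt\in L^2(0,T;H^{-1})$. So we may test the equation with
$2w$. Integration by parts, \eqref{sobolev} and Young's inequality give
\begin{align*}
\frac d{dt}\|w\|^2+2|w|_1^2
&=\tfrac12\langle\partial_\xi S,w^2\rangle-\langle SZ,\partial_\xi w\rangle
+2\langle G,w\rangle\\
&\leq|S|_1\|w\|^{3/2}|w|_1^{1/2}+|S|_1\|Z\|\,|w|_1+2\|G\|\|w\|\\
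&\leq2|w|_1^2+\big(1+|S|_1^{4/3}\big)\|w\|^2+|S|_1^2\|Z\|^2+\|G\|^2 .
\end{align*}
Integrate in time, using \eqref{feedback} and $\int_0^T|S_t|_1^2dt\leq2K$:
\[
\|w_t\|^2\leq CK\Theta^2+\int_0^t\big(C+|S_s|_1^{4/3}\big)\|w_s\|^2ds .
\]
By H\"older's inequality, $\int_0^T|S_t|_1^{4/3}dt\leq CK^{2/3}$. Gronwall's inequality
and $X-\bar X=w+Z$ now yield
\[
\sup_{t\leq T}\|X_t-\bar X_t\|\leq Ce^{CK^{2/3}}\,\Theta .
\]
Because $2/3<1$, Lemma \ref{energy} bounds every moment of $e^{CK^{2/3}}$ uniformly in
$\vare$. By the Cauchy--Schwarz inequality and Lemma \ref{residual},
\[
\EE\sup_{t\leq T}\|X_t-\bar X_t\|^{2p}\leq C[\Theta]_{4p}^{2p}\leq C\vare^p .
\]
This proves the theorem, and with it \eqref{lograte}.\qed

\section{Proof of Theorem \ref{weak}}\label{sec4}

Here $Q_1=0$, so $\bar X$ is deterministic. Theorem \ref{strong} makes every term
quadratic in $X-\bar X$ of order $\vare$, so only the mean of $X-\bar X$ has to be
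estimated. After doing this we discuss condition \textbf{S}.

\subsection{Estimate of the mean drift}

The following lemma uses Khasminskii's device \cite{K} of freezing the slow component
for a short time.

\begin{lemma}\label{drift}
Let $\beta_t=\EE[f(X_t,Y_t)-\bar f(X_t)]$. Then
$\int_0^T\|\beta_t\|dt\leq C\vare^{1-r}$ for every $r\in(0,1)$.
\end{lemma}

\begin{proof}
Put $\gamma=\sqrt{1-r}$, $\delta=\vare^\gamma$ and $G=B(X)+f(X,Y)$. By \eqref{sobolev},
$\int_0^T\|G_t\|dt\leq CK$. The mild formulation and \eqref{heat2} give
\[
\|X_{t+h}-X_t\|\leq h^\gamma t^{-\gamma}\|x\|
+h^\gamma\int_0^t(t-s)^{-\gamma}\|G_s\|ds+\int_t^{t+h}\|G_s\|ds .
\]
Therefore
\begin{equation}\label{L1incr}
\int_0^{T-h}\EE\|X_{t+h}-X_t\|dt\leq Ch^\gamma,\qquad 0<h<T .
\end{equation}

Comparing $Y$ by \eqref{c1} with the stationary solution for the input $0$, we find
$\EE\|Y_t\|\leq C$. Hence $\|\beta_t\|\leq C$, and times $t\leq\delta$ contribute at
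most $C\delta$ to the integral. For $0\leq s\leq T-\delta$, restart the fast equation at
time $s$ from $Y_s$, with the constant input $X_s$ and the same noise. Call its value at
time $s+\delta$ $U$. By \eqref{mean}, applied conditionally on the past at time $s$,
\[
\|\EE[f(X_s,U)-\bar f(X_s)]\|\leq Ce^{-\eta\delta/\vare}.
\]
Bounding $\|Y_{s+\delta}-U\|$ by \eqref{c1}, we obtain
\[
\|\beta_{s+\delta}\|\leq Ce^{-\eta\delta/\vare}+C\EE\|X_{s+\delta}-X_s\|
+C\int_0^\delta\rho(\delta-h)\EE\|X_{s+h}-X_s\|dh .
\]
Integrating in $s$ and using \eqref{L1incr} gives
$\int_0^T\|\beta_t\|dt\leq C(\delta+e^{-\eta\delta/\vare}+\delta^\gamma)\leq C\vare^{1-r}$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}

Let $u=X-\bar X$ and $m_t=\EE u_t$. Theorem \ref{strong} gives $\EE\|u_t\|^2\leq C\vare$.
From $X^2-\bar X^2=2\bar Xu+u^2$, condition \textbf{S} and the Lipschitz continuity of
$\bar f$, we get
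\[
\|\EE X_t^2-\bar X_t^2\|_{L^1}+\|\EE\bar f(X_t)-\bar f(\bar X_t)\|\leq C(\|m_t\|+\vare).
\]
Take expectations in the mild equation for $u$. By \eqref{heat2} and Lemma \ref{drift},
\[
\|m_t\|\leq C\vare^{1-r}+C\int_0^t(t-s)^{-3/4}\|m_s\|ds
\leq C\vare^{1-r}+C\Big(\int_0^t\|m_s\|^5ds\Big)^{1/5}.
\]
Gronwall's inequality for $\|m_t\|^5$ gives $\|m_t\|\leq C\vare^{1-r}$. Finally, Taylor's
formula at the deterministic point $\bar X_t$ gives
$|\EE\phi(X_t)-\phi(\bar X_t)|\leq C\|m_t\|+C\EE\|u_t\|^2\leq C\vare^{1-r}$.\qed

\subsection{The smoothness condition}

\begin{lemma}\label{smooth}
If $f$ and $g$ have Lipschitz Fr\'echet derivatives on $L^2\times L^2$, then \textbf{S}
holds.
\end{lemma}

\begin{proof}
Let $\nu$ be a law on $L^2$ with mean $\bar a$ and variance $\sigma^2$. Consider $Y^a$
for constant inputs $a$, and put $U=\int Y^a\nu(da)$. All constants below are
independent of $t$ and $\nu$. By \eqref{c1}, the variance of $a\mapsto(a,Y^a_t)$ under
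$\nu$ is at most $C\sigma^2$. By Taylor's formula,
\[
v_t:=\int g(a,Y^a_t)\nu(da)-g(\bar a,U_t)
\]
satisfies $\|v_t\|\leq C\sigma^2$, and the same bound holds with $f$ in place of $g$.
Since $U=\Gamma(y,\bar a,O+Jv)$, \eqref{c1} gives $\|U_t-Y^{\bar a}_t\|\leq C\sigma^2$.
Hence $\|\int f(a,Y^a_t)\nu(da)-f(\bar a,Y^{\bar a}_t)\|\leq C\sigma^2$. Take
expectations and let $t\to\infty$, using \eqref{mean}.
\end{proof}

\begin{example}\label{example}
Write $v^{(k)}=\langle v,e_k\rangle$. Take $T=1$, $x=y=0$ and $Q_1=0$, let $Q_2$ be the
orthogonal projection onto $e_1$, and let
\[
f(a,z)=\sin(z^{(1)})e_1+\sin(z^{(2)})e_2,\qquad g(a,z)=|a^{(1)}|e_2 .
\]
Conditions \textbf{A1} and \textbf{A2} hold, and so does A4 as described in Remark
\ref{remA4}. Here $\bar f(a)=\sin(|a^{(1)}|/\lambda_2)e_2$, so $\bar X=0$, and Theorem
\ref{strong} gives $[\sup_t\|X_t\|]_q\leq C\sqrt\vare$. For $k=1,2$ we have
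$|\langle B(X),e_k\rangle|\leq C\|X\|^2$, and hence
\begin{equation}\label{modes}
\Big[X^{(k)}_t-\int_0^te^{-\lambda_k(t-s)}\sin Y^{(k)}_s\,ds\Big]_2\leq C\vare .
\end{equation}

The process $Y^{(1)}$ is centered Gaussian with covariance
\[
\Sigma_{s,t}=\frac1{2\lambda_1}\big(e^{-\lambda_1|t-s|/\vare}-e^{-\lambda_1(t+s)/\vare}\big)\geq0,
\]
so
$\EE[\sin Y^{(1)}_s\sin Y^{(1)}_t]=e^{-(\Sigma_{s,s}+\Sigma_{t,t})/2}\sinh\Sigma_{s,t}
\geq c\Sigma_{s,t}$.
By \eqref{modes}, $\EE|X^{(1)}_t|^2\geq c\vare$ for $t\in[\frac12,1]$ and small $\vare$.
So the strong order $1/2$ cannot be improved.

Since also $\EE|X^{(1)}_t|^4\leq C\vare^2$, H\"older's inequality gives
$\EE|X^{(1)}_t|\geq c\sqrt\vare$ on $[\frac12,1]$. Now
\[
Y^{(2)}_t=\frac1\vare\int_0^te^{-\lambda_2(t-s)/\vare}|X^{(1)}_s|ds
\]
lies between $0$ and $\sup_s\|X_s\|$, and its mean is at least $c\sqrt\vare$ for
$t\in[\frac34,1]$. Let $\phi(a)=\sin a^{(2)}$. From \eqref{modes} and
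$|\sin\theta-\theta|\leq\theta^2$ we conclude that, for small $\vare$,
\[
\EE\phi(X_1)-\phi(\bar X_1)\geq c\sqrt\vare-C\vare .
\]
\end{example}

\section{Appendix}

\begin{lemma}
Let $h,t>0$ and $\gamma\in(0,1)$. For $v\in H^1_0$ we have $\langle B(v),v\rangle=0$ and
\begin{equation}\label{sobolev}
\|v\|_{L^\infty}^2\leq\|v\|\,|v|_1\leq|v|_1^2,\qquad
|B(v)|_{-1}\leq\|v\|\,|v|_1,\qquad \|B(v)\|\leq|v|_1^2 .
\end{equation}
Moreover, whenever the right sides are finite,
\begin{gather}
\|(e^{hA}-I)v\|\leq\sqrt h\,|v|_1,\qquad \|e^{tA}v\|\leq t^{-1/2}|v|_{-1},\label{heat}\\
\|(e^{hA}-I)e^{tA}v\|\leq(h/t)^\gamma\|v\|,\qquad
\|e^{tA}\partial_\xi v\|\leq Ct^{-3/4}\|v\|_{L^1}.\label{heat2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\langle B(v),v\rangle=\frac13\int_0^1\partial_\xi(v^3)=0$. The first bound in
\eqref{sobolev} follows from
$v(\xi)^2=\int_0^\xi v\,\partial_\xi v-\int_\xi^1v\,\partial_\xi v$ and Poincar\'e's
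inequality, and it implies the other two. For the semigroup bounds, expand in the basis
$(e_k)$ and use $1-e^{-\theta}\leq\theta^\gamma$ and $\theta^\gamma e^{-\theta}\leq1$
for $\theta\geq0$. For the last one use
$|\langle\partial_\xi v,e_k\rangle|\leq\sqrt{2\lambda_k}\,\|v\|_{L^1}$ and
$\sum_k\lambda_ke^{-2\lambda_kt}\leq Ct^{-3/2}$.
\end{proof}

The following two results are classical. See \cite[Section 4.5]{Bo} and
\cite[Chapter I, Theorem 2.1]{RY}, respectively.

\begin{lemma}[Gaussian concentration]\label{gauss}
Let $O$ be a centered Gaussian random variable in a separable Banach space $E$, with
Cameron--Martin space $\mathcal H$. Let $\Phi:E\to\mathbb R$ be continuous, and suppose
that $|\Phi(o+h)-\Phi(o)|\leq L|h|_{\mathcal H}$ for all $o\in E$ and
$h\in\mathcal H$. Then $\Phi(O)$ is integrable and
\[
\PP\big(|\Phi(O)-\EE\Phi(O)|>\ell L\big)\leq2e^{-\ell^2/2},\qquad \ell>0 .
\]
In particular $[\Phi(O)-\EE\Phi(O)]_q\leq C_qL$, where $C_q$ depends only on $q$.
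\end{lemma}

\begin{lemma}[Kolmogorov's criterion]\label{kolmogorov}
Let $Z$ be a continuous $L^2$-valued process on $[0,T]$ with $Z_0=0$. Suppose that
$[Z_t-Z_s]_q\leq L|t-s|^\theta$ for all $s,t$, where $0<\theta\leq1$ and $q\theta>1$.
Then $[\sup_{t\leq T}\|Z_t\|]_q\leq C_{q,\theta,T}L$.
\end{lemma}

\end{document}
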